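\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\def\real{\mathbb{R}}
\def\complex{\mathbb{C}}
\def\PP{\mathcal{P}}
\def\EE{\mathcal{E}}
\def\BB{\mathcal{B}}
\def\LL{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title[A direct proof of analyticity of the SRB measure]{A direct proof of
analyticity of the SRB measure for quadratic-like Collet--Eckmann families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baladi and Smania that the absolutely
continuous invariant probability measure varies real analytically in a
holomorphic family of quadratic-like maps whose cycles are all repelling and
whose real members are Collet--Eckmann and $S$-unimodal. A count of
itineraries reduces the theorem to the Fredholm alternative for one compact
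operator.
\end{abstract}
\maketitle

\section{Introduction and statement of the theorem}

How regularly does the SRB measure $\mu_t$ of a dynamical system $f_t$ depend
on $t$? For uniformly hyperbolic systems, differentiability goes back to
Katok, Knieper, Pollicott, and Weiss \cite{KKPW} and to Ruelle \cite{Ru2}. For
unimodal maps, one expects regularity when $f_t$ remains in one topological
class. Baladi and Smania \cite{BS1} obtained real analyticity for holomorphic
families of quadratic-like Collet--Eckmann maps, and later \cite{BS2}
differentiability for smooth families under a slow recurrence condition. (See
\cite{Ba} for a survey.) The purpose of this note is to prove the first of
these results by simpler means.

Put $I=[-1,1]$. We call a $C^3$ map $f:I\to I$ \emph{$S$-unimodal} if its only
critical point is $0$, with $f''(0)\ne0$, and its Schwarzian derivative is
nonpositive elsewhere. It is \emph{Collet--Eckmann} if
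$\liminf_n|(f^n)'(f(0))|^{1/n}>1$. Such a map has exactly one absolutely
continuous invariant probability measure. The families in the following
statement are defined in Section~\ref{proof}.

\begin{theorem}[Baladi--Smania \cite{BS1}]\label{main}
Consider a holomorphic family $f_t$ of quadratic-like maps in a neighbourhood
of $I$, with all periodic orbits repelling. Suppose that $f_t|_I$ is
$S$-unimodal and Collet--Eckmann for all small real $t$, and let $\rho_t$ be
its invariant density. Then, for some $\epsilon>0$ and every real analytic
$\psi:I\to\complex$, the function
$$
t\mapsto\int\psi\rho_t\,dx
$$
is real analytic on $(-\epsilon,\epsilon)$.
\end{theorem}

The only earlier proof known to us is that of \cite{BS1}. It applies to every
$f_t$ the Keller--Nowicki theory \cite{KN} of transfer operators and zeta
functions on Hofbauer towers. It goes through the proofs in \cite{NS,NP} to
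make three hyperbolicity constants uniform in $t$, and it concludes with
Shiffman's theorem on separate analyticity. We need none of these three steps.
We keep two classical inputs of \cite{BS1}, stated in Appendix~\ref{quoted}:
the holomorphic motion of the Julia set, and the exponential decay of the
intervals of monotonicity, which we use for a single map. From them we build
an induced Markov map with few branches. Its transfer operator is compact and
holomorphic in $t$, and $\int\psi\rho_t\,dx$ becomes a quotient of two
holomorphic functions. Neither mixing nor a spectral gap is used.

The individual techniques have precedents. Inducing on extendible branches is
standard, see \cite{Br,BT}. Our count is a variant of Hofbauer's count of
paths high in his tower \cite{Ho}, and of the count of bad pull-backs by
Przytycki and Rivera-Letelier \cite{PR}. Transfer operators on holomorphic
functions come from Ruelle \cite{Ru1}. Inducing was used for linear response
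of intermittent maps in \cite{BaS,Ko}. Induced maps or towers were used for
analyticity of Hausdorff dimension in nonhyperbolic families in \cite{SU,BH}.

\section{Proof of the Theorem}\label{proof}

We first recall the setting of \cite{BS1}.

\begin{definition}
Let $U$ be a complex neighbourhood of $I$. Let $f_t$ be holomorphic on $U$ and
continuous on $\overline U$, and let it depend holomorphically, in the
supremum norm, on $t$ near $0\in\complex$. This is a \emph{holomorphic family
of quadratic-like maps in a neighbourhood of $I$} if:
\begin{itemize}
\item when $t$ is real, $f_t$ is real, maps $I$ into $I$, and sends $\pm1$
to $-1$;
\item $f_0$ restricts to a degree two branched covering $V\to W$ with critical
point $0$, where $V$ and $W$ are Jordan domains with analytic boundaries,
$I\subset V$, and $\overline V\subset U\cap W$.
\end{itemize}
For small complex $t$, the component $V_t$ of $f_t^{-1}(W)$ containing $0$
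then contains $I$, and $f_t:V_t\to W$ is again quadratic-like. The family has
\emph{all periodic orbits repelling} if every cycle of each of these
restrictions is repelling.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\epsilon$ so that everything assumed or stated above for small $t$
holds for $|t|<\epsilon$. Any point of $(-\epsilon,\epsilon)$ can then serve as
the origin of parameters. It therefore suffices to prove analyticity on a
neighbourhood of $0$, which may depend on $\psi$.

Write $f=f_0$ and $c_k=f^k(0)$. Since cycles are repelling, $c_k\neq0$ for
$k\ge1$. A \emph{lap} of $f^n$ is a maximal interval of monotonicity. The
letter $C$ denotes constants independent of $n$, of $t$, and of the branches
considered below. By Theorem~\ref{nowicki}, there is $\lambda>1$ such that
\begin{equation}\label{laps}
|\eta|\le C\lambda^{-n}\quad\text{for every lap $\eta$ of $f^n$.}
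\end{equation}

Two routine facts are checked in Appendix~\ref{routine}. First, preperiodic
points of $f$ are dense in $I$. Second, there are continuous injections
$h_t:I\to V_t$, holomorphic in $|t|<r$, with $h_0=\mathrm{id}$ and
$h_t\circ f=f_t\circ h_t$. They fix $\pm1$ and the common critical point $0$
of the maps $f_t$, and for real $t$ they are increasing homeomorphisms of $I$.
Let $d=\operatorname{diam}W$. Apply the Schwarz lemma to $t\mapsto h_t(x)-x$,
and Harnack's inequality to the positive harmonic function
$t\mapsto\log(d/|h_t(x)-h_t(y)|)$. For $|t|\le r/3$ this gives
\begin{equation}\label{holder}
|h_t(x)-x|\le d|t|/r\,,\qquad |h_t(x)-h_t(y)|\le (d\,|x-y|)^{1/2}\,.
\end{equation}

\step{Step 1: A finite partition.}
Fix $N$ with $(2N+1)^{1/N}\le\lambda^{1/4}$, and put
$\gamma=\frac12\min_{1\le k\le N}|c_k|$. By \eqref{laps}, only finitely many
iterates of $f$ are monotone on $[0,\gamma]$ or on $[-\gamma,0]$. So there is
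a positive $\delta<\min\{\gamma,\operatorname{dist}(I,\partial W)\}$ such
that, for all $y\in I$ and $k\geq1$,
\begin{equation}\label{delta}
f^k\text{ monotone between $0$ and $y$, and }|f^k(y)-c_k|<\delta
\quad\Longrightarrow\quad|y|<\gamma\,.
\end{equation}
Taking a union of preperiodic orbits, choose a finite set $P\subset I$, with
$\pm1\in P$ and $f(P)\subset P$, so that all components of $I\setminus P$ are
shorter than $\delta$. Let $\PP$ be the set of these components. Fix
$\kappa>0$ with $4\kappa<|A|<\delta-8\kappa$ for all $A\in\PP$.

For $1\le j\le4$, let $D_A^j$ be the open disc of radius $|A|/2+j\kappa$ about
the midpoint of $A$. It lies in $W$, has diameter less than $\delta$, and
meets $P$ only at the endpoints of $A$. Put $D_A=D_A^1$ and
$\hat A=I\cap D_A^3$. From now on, $t$ lies in a disc $\Delta$ about $0$ on
which \eqref{holder} holds and $\sup_{x\in I}|h_t(x)-x|<\kappa/3$.

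A \emph{branch of order $n$ over $A$} is a $C^1$ map $\phi:\hat A\to I$ with
$f^n\circ\phi=\mathrm{id}$. We write $n_\phi=n$ and $A_\phi=A$, and denote the
sign of $\phi'$ by $\sigma_\phi$. The interval $\phi(A)$ is a component of
$I\setminus f^{-n}(P)$, and the sets $f^{-n}(P)$ increase with $n$. Hence, if
two such intervals meet, the one of higher order is contained in the other. In
particular, $\phi(A)$ lies in an element $B_\phi$ of $\PP$.

\step{Step 2: Branches move holomorphically.}
We claim that for each branch $\phi$ of order $n$ over $A$ there is a
holomorphic map $(t,w)\mapsto\phi_t(w)$ on $\Delta\times D_A$ such that
$\phi_t$ is a right inverse of the $n$th iterate of $f_t:V_t\to W$, and
\begin{equation}\label{branch}
\phi_t\circ h_t=h_t\circ\phi\ \text{ on }\overline A\,,\qquad
\sup_{D_A}|\phi_t'|\le C\lambda^{-n/2}\,.
\end{equation}

Fix $t$. Each component of $I\setminus\hat A$ contains $1$ or $-1$, and that
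point is fixed by $h_t$ and lies outside $D_A^4$. So the open set
$D_A^4\setminus h_t(I\setminus\hat A)$ has connected complement in the sphere,
and its components are simply connected. This open set contains the disc
$D_A^2$ and the arc $h_t(\hat A)$, which meet. Let $\Omega_t$ be the component
containing both.

We construct $\phi_t:\Omega_t\to W$, with $\phi_t\circ h_t=h_t\circ\phi$ on
$\hat A$, by induction on $n$. For $n=0$, take the identity. For $n\ge1$,
suppose that the branch $\chi=f\circ\phi$ has been treated. Then $\chi_t$
omits the critical value $f_t(0)=h_t(c_1)$. Indeed, $\chi_t(w)=f_t(0)$ would
give $w=f_t^n(0)=h_t(c_n)$, hence $c_n\in\hat A$ and
$h_t(\chi(c_n))=h_t(c_1)$. This forces $\phi(c_n)=0$, whereas $f^n$ has no
critical point on $\phi(\hat A)$. Therefore $\chi_t$ lifts through the covering
$f_t:V_t\setminus\{0\}\to W\setminus\{f_t(0)\}$. Let $\phi_t$ be the lift that
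agrees with $h_t\circ\phi\circ h_t^{-1}$ at one point of the arc
$h_t(\hat A)$, and hence on all of it.

Let $A=(a,b)$ have midpoint $m$. Since $\phi_t$ is the local inverse of
$f_t^n$ at $h_t(\phi(m))$, its Taylor coefficients at $h_t(m)$ are holomorphic
in $t$. Since $\phi_t(D_A^2)\subset W$, the Taylor series converges uniformly
on $\Delta\times D_A$. This proves joint holomorphy. Finally, $\phi_t$ is
univalent on $D_A^2$, and $|h_t(b)-h_t(a)|>\kappa$. The Koebe distortion
theorem, \eqref{holder}, and \eqref{laps} give
$$
\sup_{D_A}|\phi_t'|\le C\,|h_t(\phi(b))-h_t(\phi(a))|
\le C\,|\phi(A)|^{1/2}\le C\lambda^{-n/2}\,.
$$

\step{Step 3: Few branches suffice.}
Using \eqref{branch}, fix $n_0\ge1$ so that $|\phi_t'|\le\kappa/3<1/2$ on
$D_{A_\phi}$ whenever $n_\phi\ge n_0$. Let $R(x)\le\infty$ be the least
$n\ge n_0$ such that $x\in\phi(A_\phi)$ for some branch $\phi$ of order $n$.
We claim:
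\begin{equation}\label{count}
\text{up to a countable set, $\{R>n\}$ is covered by at most
$C\lambda^{n/4}$ laps of $f^n$.}
\end{equation}

We may assume $n\ge n_0$. Let $R(x)>n$, and suppose that the orbit
$x_k=f^k(x)$ avoids $P\cup\{0\}$, which excludes countably many $x$. For each
$k\in[n_0,n]$ there is $j\in[0,k)$ such that
\begin{equation}\label{shadow}
f^{k-j}\text{ is monotone between $0$ and $x_j$,}\quad\text{and}\quad
|x_k-c_{k-j}|<\delta\,.
\end{equation}
To see this, let $x_k\in A\in\PP$. Take the least $i\in[0,k]$ for which a
branch $\chi$ of order $k-i$ over $A$ sends $x_k$ to $x_i$. As $R(x)>n$, we
have $i\ge1$. If $\chi$ omitted $c_1$, we could lower $i$ by composing $\chi$
with one of the two inverses of $f$ on $[-1,c_1)$. So
$[x_i,c_1]\subset\chi(\hat A)$, which gives \eqref{shadow} with $j=i-1$.

Property \eqref{shadow} has three consequences.
\begin{itemize}
\item For $j<l<k$, the point $x_l$ has the sign of $c_{l-j}$.
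\item We have $|x_j|<\gamma$, by \eqref{delta}.
\item If $|x_k|<\gamma$, then $|c_{k-j}|<2\gamma$, and so $k-j>N$.
\end{itemize}
Start from $k=n$ and repeat the passage from $k$ to $j$. We get times
$n>k_1>\dots>k_s$, with $k_s<n_0$ and $k_i-k_{i+1}>N$ for $1\le i<s$. The
signs of $x_0,\dots,x_{n-1}$, and hence the lap of $f^n$ containing $x$, are
determined by the first $n_0$ signs, the times $k_i$, and the signs of the
$x_{k_i}$. Each block of $N$ consecutive integers contains at most one $k_i$.
So there are at most $2^{n_0}(2N+1)^{\lceil n/N\rceil}$ possibilities, which
proves \eqref{count}.

Let $\Phi$ be the set of branches $\phi$ with $R=n_\phi$ on $\phi(A_\phi)$. By
the nesting property of Step~1, these intervals partition $\{R<\infty\}$.
Those of order $n$ lie in $\{R>n-1\}$, and a lap of $f^{n-1}$ contains at most
$2\,\#\PP$ of them. Thus \eqref{branch} and \eqref{count} give
\begin{equation}\label{sum}
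\sum_{\phi\in\Phi}n_\phi\sup_{\Delta\times D_{A_\phi}}|\phi_t'|
\le C\sum_n n\lambda^{n/4}\lambda^{-n/2}<\infty\,.
\end{equation}
For real $t$, by \eqref{laps}, \eqref{holder}, and \eqref{count}, the set
$h_t(\{R>n\})$ has measure at most $C\lambda^{-n/4}$. So $h_t(\{R=\infty\})$
is a null set.

\step{Step 4: The invariant density of the induced map.}
Choose a minimal nonempty set $\EE\subset\PP$ with the property that, for
$\phi\in\Phi$, $B_\phi\in\EE$ implies $A_\phi\in\EE$. Discard from $\Phi$ the
branches with $B_\phi\notin\EE$. For real $t$, put
$X_t=\bigcup_{A\in\EE}h_t(A)$, and define $F_t=f_t^{n_\phi}$ on
$h_t(\phi(A_\phi))$ for $\phi\in\Phi$. Then $F_t$ is defined almost everywhere
on $X_t$, takes values in $X_t$, and has the maps $\phi_t|_{h_t(A_\phi)}$ as
its inverse branches.

Let $\BB$ be the Banach space of families $u=(u_A)_{A\in\EE}$ of bounded
holomorphic functions $u_A:D_A\to\complex$, with the supremum norm. For
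$t\in\Delta$, set
$$
(\LL_tu)_A=\sum_{\phi\in\Phi,\ A_\phi=A}
\sigma_\phi\,\phi_t'\cdot(u_{B_\phi}\circ\phi_t)\,,
\qquad
\ell_t(u)=\sum_{A=(a,b)\in\EE}\int_{h_t(a)}^{h_t(b)}u_A(w)\,dw\,.
$$
By \eqref{branch} and the choice of $n_0$, the set $\phi_t(D_{A_\phi})$ meets
$h_t(B_\phi)$ and has diameter at most $\kappa/3$. It therefore lies within
$2\kappa/3$ of $B_\phi$, in a fixed compact subset of $D_{B_\phi}$. By
\eqref{sum} and Montel's theorem, $\LL_t$ is a compact operator on $\BB$. Both
$(\LL_tu)_A(w)$ and $\ell_t(u)$ are holomorphic in $(t,w)$ and bounded by
$C\|u\|$. By Cauchy's estimates, $\LL_t$ and $\ell_t$ are holomorphic in $t$
in the operator norm.

Let $t$ be real, and view $u\in\BB$ as the function on $X_t$ equal to $u_A$ on
$h_t(A)$. There $\sigma_\phi\phi_t'=|\phi_t'|$, so $\LL_t$ is the usual
transfer operator of $F_t$, and it preserves the integral
$\ell_t(u)=\int_{X_t}u\,dx$. We need the following Perron--Frobenius property:
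\begin{itemize}
\item[$(*)$] If $v:X_t\to\real$ is bounded and continuous and $\LL_tv=v$, then
$v$ is everywhere positive, everywhere negative, or zero.
\end{itemize}
Suppose that $v$ is positive somewhere, and put $v^+=\max(v,0)$. The
continuous functions $\LL_tv^+\ge v^+$ have the same integral, so they are
equal. At almost every point all iterates of $F_t$ are defined; pick such an
$x$ with $v(x)>0$. The inverse branch of $F_t^k$ through $x$ is defined on
some $h_t(A)$ and contracts by at least $2^{-k}$. For large $k$ its image lies
in $\{v>0\}$, so $v^+=\LL_t^kv^+>0$ on $h_t(A)$. Likewise, $v>0$ on
$h_t(B_\phi)$ implies $v>0$ on $h_t(A_\phi)$. By minimality of $\EE$, we get
$v>0$ on $X_t$. The same argument applies to $-v$, which proves $(*)$.

Now put $Q_tu=u-\LL_tu+\ell_t(u)\mathbf 1$. For real $t$,
\begin{equation}\label{mass}
\ell_t(Q_tu)=\ell_t(u)\,\ell_t(\mathbf 1)\,,\qquad\ell_t(\mathbf 1)>0\,.
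\end{equation}
If $Q_0u=0$, then \eqref{mass} gives $\ell_0(u)=0$, and so $\LL_0u=u$. By
$(*)$, the real and imaginary parts of $u$ vanish on $X_0$, so $u=0$. By the
Fredholm alternative, $Q_0$ is invertible. Hence
$$
u_t=Q_t^{-1}\mathbf 1\in\BB
$$
is defined and holomorphic for $t$ near $0$. For real $t$, \eqref{mass} gives
$\ell_t(u_t)=1$, and so $\LL_tu_t=u_t$. By $(*)$ again, $u_t$ is real and
positive on $X_t$. Thus $u_t\,dx$ is an $F_t$-invariant probability measure.

\step{Step 5: Back to $f_t$.}
For small real $t$, consider the positive, absolutely continuous measure
$$
\nu_t=\sum_{\phi\in\Phi}\ \sum_{j=0}^{n_\phi-1}
(f_t^j)_*\bigl(u_t\,dx|_{h_t(\phi(A_\phi))}\bigr)\,.
$$
Its mass is at least $1$, and is finite by \eqref{sum}. It is $f_t$-invariant,
because $(f_t)_*\nu_t-\nu_t=(F_t)_*(u_t\,dx)-u_t\,dx=0$. By uniqueness of the
invariant density,
\begin{equation}\label{quotient}
\int\psi\rho_t\,dx=\frac{\nu_t(\psi)}{\nu_t(1)}\,.
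\end{equation}
Writing $A_\phi=(a_\phi,b_\phi)$ and changing variables, we get
$$
\nu_t(\psi)=\sum_{\phi\in\Phi}\ \sum_{j=0}^{n_\phi-1}\sigma_\phi
\int_{h_t(a_\phi)}^{h_t(b_\phi)}
\psi\bigl(f_t^j(\phi_t(w))\bigr)\,(u_t)_{B_\phi}(\phi_t(w))\,\phi_t'(w)\,dw\,.
$$

We read this formula for complex $t$, integrating along segments. Extend
$\psi$ to a bounded holomorphic function on a complex neighbourhood $O$ of
$I$. The maps $(t,w)\mapsto f_t^j(\phi_t(w))$ are holomorphic from
$\Delta\times D_{A_\phi}$ to the bounded set $W$, so they are locally
equicontinuous. They send $\{0\}\times\overline{A_\phi}$ into $I$. Hence, for
$t$ in a disc about $0$ independent of $\phi$ and $j$, they send the segments
of integration into $O$. On this disc each term is holomorphic in $t$, and the
series converges uniformly by \eqref{sum}. So $\nu_t(\psi)$ and $\nu_t(1)$
extend holomorphically near $0$. Since $\nu_0(1)\ge1$, the theorem follows
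from \eqref{quotient}.
\end{proof}

\appendix

\section{Preperiodic points and the motion of the interval}\label{routine}

We show first that every nondegenerate interval $T\subset I$ contains a
preperiodic point. By \eqref{laps}, applied twice, there are $k\ge0$ and
$p\ge1$ with $0\in f^k(T)\cap f^{k+p}(T)$. Then
$T'=\bigcup_{i\ge0}f^{k+ip}(T)$ is an interval, and $f^p(T')\subset T'$. If
$f^p$ had no fixed point in $T'$, the sequence $f^{ip}(0)$ would be strictly
monotone, and its limit would be a nonrepelling periodic point. So $T'$
contains a periodic point, and $T$ contains a preperiodic one.

It follows that $I\subset J(f)$, so the motion $h_t$ of Theorem~\ref{mss} is
defined on $I$. The identities $f_t'(0)=0$ and $f_t(\pm1)=-1$ extend from real
to complex $t$. As $f'(-1)\neq1$ and $f'(1)\ne0$, uniqueness in the implicit
function theorem gives $h_t(-1)=-1$, and then $h_t(1)=1$. The point $h_t(c_1)$
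has only one preimage in $J(f_t)$, hence only one in $V_t$. That preimage is
therefore the critical point, so $h_t(0)=0$.

Finally, let $x\in I\setminus\{0\}$, and suppose that $h_t(f(x))\in I$ for all
real $t$. This point is never equal to $h_t(c_1)=f_t(0)$, so by continuity in
$t$ it stays in $[-1,f_t(0))$. Both of its preimages then lie in $I$, so
$h_t(x)\in I$. By induction, for real $t$ the map $h_t$ sends into $I$ all
iterated preimages of $0$ in $I$. These are dense by \eqref{laps}, so
$h_t(I)\subset I$. As $h_t$ is continuous, injective, and fixes $\pm1$, it is
an increasing homeomorphism of $I$.

\section{The theorems of Nowicki and Ma\~n\'e--Sad--Sullivan}\label{quoted}

\begin{theorem}[{\cite[\S3]{No}; see also \cite[Theorem A]{NS}}]\label{nowicki}
Let $f:I\to I$ be an $S$-unimodal Collet--Eckmann map with $f(\pm1)=-1$ and
with all periodic orbits repelling. There are $C>0$ and $\lambda>1$ such that,
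for all $n$, every interval on which $f^n$ is monotone has length at most
$C\lambda^{-n}$.
\end{theorem}

The Julia set $J(f_t)$ of $f_t:V_t\to W$ is the closure of the set of
repelling periodic points. It is compact and completely invariant \cite{DH}.

\begin{theorem}[{\cite[Theorem B]{MSS}; for polynomial-like maps,
\cite[Chapter II]{DH}}]\label{mss}
Let $f_t:V_t\to W$ be a holomorphic family of quadratic-like maps with all
periodic orbits repelling. There are $r>0$ and homeomorphisms
$h_t:J(f_0)\to J(f_t)$, for $|t|<r$, such that $h_0=\mathrm{id}$,
$h_t\circ f_0=f_t\circ h_t$, and $t\mapsto h_t(x)$ is holomorphic for each
$x$.
\end{theorem}

Under these hypotheses the periodic points move holomorphically and without
collisions, by the implicit function theorem, and the $\lambda$-lemma of
\cite{MSS} extends their motion to the closure.

\end{document}
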